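\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\ub}{\underline}

\begin{document}
\begin{center}
{\LARGE\textbf{Multiple singularities and spaces of initial conditions\\[1ex] for delay-differential Painlev\'e equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all singularity patterns that can be reached from holomorphic data in the three delay-differential Painlev\'e equations studied by Stokes and in the non-autonomous family of Halburd and Korhonen. No genericity is assumed. Every return to holomorphic data is shown to be a local isomorphism of jet spaces, so that the jet spaces glue to a space of initial conditions. The proofs rest on a result valid for any three-point equation: each singularity pattern is a superposition of simple ones with non-negative integer weights, and the weights decide whether the iteration is an isomorphism. In general, however, confinement of simple singularities does not imply confinement of multiple ones. For each $M\ge2$ we give an equation that confines zeroes of every order except $M$.
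\end{abstract}

\section{Introduction}

The singularity confinement test \cite{GRP} asks that information lost at a singularity of a difference equation be recovered after finitely many further steps. For a delay-differential equation the test has infinitely many cases, since a singular value may be taken with any multiplicity. Stokes \cite{S} treated these cases together for the equations
\begin{align}
u(\bar u-\ub u)&=au-bu', \label{equ}\\
v^2(\bar v-\ub v)&=pv+qv', \label{eqv}\\
\bar w w&=\ub w(\lambda zw+\alpha w'), \label{eqw}
\end{align}
where $\bar u(z)=u(z+1)$, $\ub u(z)=u(z-1)$, and the parameters are constants with $b,q,\alpha\neq0$. Equation \eqref{equ} is due to Quispel, Capel and Sahadevan \cite{QCS}, and \eqref{eqw} to Grammaticos, Ramani and Moreira \cite{GRM}. Stokes proved that each of the three admits, for every $m$, a confined pattern beginning with a zero of order $m$. He also interpreted confinement as a recovery of codimension in jet spaces.

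His patterns describe what happens when the remaining data are generic, and his paper leaves three further matters open. The first concerns the family
\begin{equation}\label{eqHK}
v^2(\bar v-\ub v)=Av'+(CA-A')v,\qquad \bar A-2A+\ub A=0,\quad \bar C=\ub C,
\end{equation}
in which $A\not\equiv0$ and $C$ are meromorphic functions of $z$. The case of linear $A$ and constant $C$ was isolated by Halburd and Korhonen \cite{HK} using Nevanlinna theory, and the case $A=q$, $C=p/q$ is \eqref{eqv}. For their family, \cite[\S4]{S} reports confinement of zeroes of order at most three and asks about higher orders. The second is the question, posed in the same section, of whether and how confinement of the simplest singularity can ensure confinement of all the others. The third is the absence of a counterpart to the geometric definition of confinement in the discrete case, where the iteration lifts to an isomorphism.

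We address all three and remove the genericity assumption. Our results are as follows.
\begin{itemize}
\item For \eqref{equ}--\eqref{eqHK} we list every pattern reachable from holomorphic data, show that each one occurs, and compute codimensions (Theorems \ref{thmv}--\ref{thmreal}).
\item For any three-point equation
\begin{equation}\label{three}
\bar u=\frac{f_1+f_2\,\ub u}{f_3+f_4\,\ub u},\qquad f_1f_4-f_2f_3\neq0,
\end{equation}
with $f_i$ polynomial in $u$ and its derivatives, we prove a superposition principle (Theorem \ref{thmsuper}). For \eqref{equ}--\eqref{eqHK} it reduces confinement at every order to one calculation with a simple zero and one with leading coefficients.
\item In the class \eqref{three} as a whole, no finite list of multiplicities is a sufficient test (Theorem \ref{thmcounter}).
\item Each of \eqref{equ}--\eqref{eqHK} has a space of initial conditions, on which the iteration is an isomorphism (Theorem \ref{thmspace}).
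\end{itemize}

\subsection{Background}

Okamoto \cite{O} constructed for each Painlev\'e equation a space whose points represent all local solutions at a given point, including those with a pole there. Sakai \cite{Sa} showed that the discrete Painlev\'e equations are isomorphisms between surfaces of a similar kind. For a delay-differential equation the initial data are two arbitrary series, so any such space must have infinite dimension.

Several ingredients of our approach have precedents. Viallet \cite{V14,V15} factorised the iterates of \eqref{equ} into differential polynomials in order to compute their degrees. Kanki, Mada, Mase and Tokihiro \cite{KMMT} expressed confinement for difference equations through irreducibility and coprimeness of such factors. Halburd \cite{H} obtained degrees by counting occurrences of singularity patterns, and our superposition formula is a local version of his count. The comparison of two rings through their prime divisors is standard in algebraic geometry, and arguments in codimension one are likewise used for cluster algebras \cite{BFZ}. We use these ideas for a different purpose, namely to control singularities of high codimension.

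Equation \eqref{equ} is a reduction of the Volterra lattice. For the periodic lattice, Fernandes and Vanhaecke \cite{FV} showed that the poles of Laurent solutions come in strings of even length, and the same strings appear in \cite{S} and below. Their setting is a finite system of ordinary differential equations, whereas here two series are prescribed and one must prove that a string ends. Since \cite{S}, Gibbons, Stokes and Veselov \cite{GSV} have described the patterns of a bi-Riccati delay equation, which is not of the form \eqref{three}. Marin and Carstea \cite{MC} have used simple patterns to construct tau functions for differential-difference equations. We know of no earlier answer to the three questions above.

\subsection{Outline of the paper}

Section \ref{sec2} states the results on singularity patterns at the level of the equations. Section \ref{sec3} passes to jet spaces, proves the superposition principle and applies it to confinement and to spaces of initial conditions. Section \ref{sec4} lists some open problems. The remaining calculations, including the proofs of the statements in Section \ref{sec2}, are in the appendix.

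\section{Singularity analysis of the equations}\label{sec2}

Fix $z_0\in\C$ and put $\zeta=z-z_0$, $D=d/dz$. We write $u_n$ for the expansion of $u(z+n)$ in powers of $\zeta$, and use the same notation for coefficients of the equations. As in \cite{S}, expansions at different points are treated as independent. A \emph{solution} is therefore a sequence $(u_n)_{n\in\Z}$ of non-zero formal Laurent series satisfying the equation. Its \emph{pattern} is the sequence of orders $\ord u_n$. We write $0^m$ for a zero and $\infty^m$ for a pole of order $m$, and $\rg$ or $0^0$ for order zero.

\begin{definition}
A pair $(u_{n-1},u_n)$ is \emph{holomorphic} if neither series contains negative powers of $\zeta$. For \eqref{eqw} we also require both constant terms to be non-zero. A solution is \emph{accessible} if it contains a holomorphic pair.
\end{definition}

For \eqref{eqHK} we always assume that $A$ and $C$ are holomorphic, and $A$ is non-zero, at each point of $z_0+\Z$. This excludes only the countably many fixed singularities. The equation reads
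\begin{equation}\label{rec}
v_{n+1}-v_{n-1}=(C_n-D)h_n,\qquad h_n=A_n/v_n,
\end{equation}
with $A_{n+1}-2A_n+A_{n-1}=0$ and $C_{n+1}=C_{n-1}$. Reversing the direction of $n$ gives a recurrence of the same form with $A$ replaced by $-A$. Every statement about forward iteration thus has a backward version.

We begin with a holomorphic pair $(v_{-1},v_0)$ in which $v_0$ has a simple zero. Let $O(v_0^j)$ denote $v_0^j$ times a ratio of differential polynomials in $v_{-1},v_0$ whose denominator does not vanish at $z_0$. Then
\begin{equation}\label{simple1}
v_1=T/v_0^2,\qquad T=A_0v_0'+O(v_0),
\end{equation}
and $T$ does not vanish at $z_0$. Since $h_1=A_1v_0^2/T$, the next iterate is
\begin{equation}\label{simple2}
v_2=\Big(1-\frac{2A_1}{A_0}\Big)v_0+O(v_0^2)=-\frac{A_2}{A_0}v_0+O(v_0^2).
\end{equation}
Hence $h_0+h_2=O(1)$, and because $C_2=C_0$,
\begin{equation}\label{simple3}
v_3=v_{-1}+(C_0-D)(h_0+h_2)=O(1).
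\end{equation}
This is the known pattern $(0^1,\infty^2,0^1)$, followed by a holomorphic iterate \cite{HK,S}.

\subsection{Classification of singularity patterns}

For $m\geq0$ define the \emph{block of size $m$} to be the pattern
\[
\cP_m=(0^m,\infty^{m+1},0^m,\dots,\infty^{m+1},0^m)
\]
of length $2m+1$. In particular $\cP_0=(\rg)$.

\begin{theorem}\label{thmv}
Consider equation \eqref{eqHK}, which includes \eqref{eqv}. If $(v_{-1},v_0)$ is any holomorphic pair with $\ord v_0=m$, then $v_0,\dots,v_{2m}$ have the pattern $\cP_m$ and $v_{2m+1}$ is holomorphic. The map $(v_{-1},v_0)\mapsto(v_{2m},v_{2m+1})$ is a bijection onto the holomorphic pairs with $\ord v_{2m}=m$.

The pattern of every accessible solution is a concatenation $\cdots\cP_{m_0}\cP_{m_1}\cP_{m_2}\cdots$, and its holomorphic pairs are exactly those that straddle two adjacent blocks.
\end{theorem}

The other two equations are governed by sequences of block sizes in the same way.

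\begin{theorem}\label{thmu}
The pattern of every accessible solution of \eqref{equ} has the form
\[
\big(\dots,\ 0^{m_{j-1}+m_j},\ \underbrace{\infty^1,\dots,\infty^1}_{2m_j},\ 0^{m_j+m_{j+1}},\ \dots\big)
\]
for a sequence of integers $m_j\geq0$, at least one of which is zero.
\end{theorem}

\begin{theorem}\label{thmw}
The pattern of every accessible solution of \eqref{eqw} is a concatenation of the strings
\[
(\rg,\,0^{m_j},\infty^1,\,0^{m_j-1},\infty^2,\,\dots,\,0^1,\infty^{m_j})
\]
of length $2m_j+1$, for a sequence of integers $m_j\geq0$, at least one of which is zero.
\end{theorem}

These lists cannot be shortened.

\begin{theorem}\label{thmreal}
Every sequence $(m_j)_{j\in\Z}$ allowed by Theorem \ref{thmv}, \ref{thmu} or \ref{thmw} is realised by a solution. In each case, the holomorphic pairs whose first $k$ forward blocks have sizes $m_1,\dots,m_k$ form a smooth irreducible locally closed subvariety of codimension $m_1+\dots+m_k$ in the space of jets of any sufficiently high order.
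\end{theorem}

The families found in \cite{S} correspond to a single non-zero $m_j$. An example outside them is the pattern $(\rg,0^1,\infty^1,\infty^1,0^2,\infty^1,\infty^1,0^1,\rg)$ of \eqref{equ}, which has codimension two.

\subsection{Testing with simple singularities}

Within the class considered by Halburd and Korhonen, one simple zero at each point is a complete test. The conditions on the coefficients below come from their calculation \cite{HK}. The conclusion about all zeroes is new.

\begin{corollary}\label{cortest}
Let $A\not\equiv0$, $C$ and $E$ be arbitrary meromorphic functions, and consider
\[
v^2(\bar v-\ub v)=Av'+(CA-A')v+Ev^2 .
\]
Suppose that for each $z_0$ outside a countable set, some holomorphic pair with $\ord v_0=1$ leads to a holomorphic $v_3$. Then the equation is of the form \eqref{eqHK}, so zeroes of all orders are confined as in Theorem \ref{thmv}.
\end{corollary}

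For general three-point equations the corresponding statement is false. The cancellation in the following examples is modelled on that in the Hietarinta--Viallet mapping \cite{HV}.

\begin{theorem}\label{thmcounter}
Let $M\geq2$ and $L=3M-2$, and consider
\begin{equation}\label{eqM}
\bar u+\ub u=\frac{\big(Muu''-(M-1)u'^2\big)^L}{u^{2L+2}} .
\end{equation}
Let $(u_{-1},u_0)$ be a holomorphic pair with $\ord u_0=m\geq1$.
\begin{enumerate}
\item[(a)] If $m\neq M$, then $u_0,u_1,u_2$ have the pattern $(0^m,\infty^{2m+2L},0^m)$ and $u_3=u_{-1}+O(\zeta^m)$. The map $(u_{-1},u_0)\mapsto(u_2,u_3)$ is a bijection onto the holomorphic pairs with $\ord u_2=m$.
\item[(b)] If $m=M$ and the coefficient of $\zeta^{M+1}$ in $u_0$ is non-zero, the singularity is never confined. Its pattern is $(0^M,\infty^{5M-2},0^M)$, followed by endless repetition of
\[
(\infty^{2M-1},\infty^{2M-2},\infty^{2M},\infty^{2M-2}).
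\]
\end{enumerate}
\end{theorem}

\section{Geometry of singularity confinement}\label{sec3}

The idea behind this section is that a multiple singularity should split into simple ones under perturbation, so that its pattern is a sum of simple patterns. We make this precise by factorisation, which avoids constructing any perturbation.

\subsection{Jet spaces and stable confinement}

Consider any equation \eqref{three} whose coefficients are holomorphic on $z_0+\Z$. Put $\cO=\C[[\zeta]]$ and let $K$ be the fraction field of the ring of differential polynomials over $\cO$ in two indeterminates $u_{-1},u_0$. The equation defines $u_n\in K$ for all $n\in\Z$. As each step is invertible, each of the rings
\[
R_n=\cO[u_{n-1},u_n,u_{n-1}',u_n',u_{n-1}'',u_n'',\dots]
\]
is a polynomial ring with fraction field $K$. In particular it has unique factorisation. Each prime element $f$ of $R_n$ defines a valuation $\nu_f$ on $K$, and we write $\cV_n$ for the set of these valuations.

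Evaluate the $f_i$ at step $n$ and set
\[
\delta_n=f_1f_4-f_2f_3,\qquad S_n=\delta_n(f_3+f_4u_{n-1})\in R_n,\qquad S_n^*=\delta_n(f_4u_{n+1}-f_2)\in R_{n+1}.
\]
The identity $(f_3+f_4u_{n-1})(f_4u_{n+1}-f_2)=\delta_n$, together with the equation solved for $u_{n\pm1}$, gives
\begin{equation}\label{onestep}
R_n[1/S_n]=R_{n+1}[1/S_n^*].
\end{equation}

Let $J_n$ be the space of pairs of Taylor series $(u_{n-1},u_n)$. This is the space of infinite jets at $z_0$, an affine space whose coordinates are the Taylor coefficients. For $x\in J_n$ and $f\in R_n$, let $f[x]\in\cO$ be the result of substituting $x$ in $f$, and let $f(x)$ be its constant term. The local ring of $x$ is
\[
\cO_x=\{f/g: f,g\in R_n,\ g(x)\neq0\}\subset K .
\]
It is closed under $D$, and substitution of $x$ extends to it.

\begin{definition}
A point $x\in J_0$ is \emph{stably confined at step $N$} if $\cO_x=\cO_y$ for some $y\in J_N$.
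\end{definition}

In that case $y=(u_{N-1}[x],u_N[x])$, and the $N$-fold iteration and its inverse are regular at $x$ and $y$ respectively. The initial data are then recovered not only for $x$, but in a way that depends regularly on all nearby data, singular or not.

\begin{lemma}\label{lemlocal}
Let $x\in J_0$.
\begin{enumerate}
\item[(a)] Suppose $R_N\subset\cO_x$ and put $y=(u_{N-1}[x],u_N[x])$. If $R_0\subset\cO_y$, then $\cO_x=\cO_y$.
\item[(b)] If $x$ is stably confined at step $N$ and $f$ is a prime of $R_0$ with $f(x)=0$, then $\nu_f\in\cV_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $R_N$, substituting $y$ is the same as substituting $x$. An element of $R_N$ that does not vanish at $y$ is thus a unit of $\cO_x$. So $\cO_y\subset\cO_x$, and the values at $x$ and $y$ agree on $\cO_y$. An element of $R_0$ that does not vanish at $x$ is then a unit of $\cO_y$, which gives the other inclusion.

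(b) The discrete valuation ring of $\nu_f$ is a localisation of $\cO_x=\cO_y$, and so of $R_N$. It is the localisation at a prime ideal of height one, and such an ideal is principal.
\end{proof}

\subsection{Superposition of simple singularities}

A \emph{simple singularity at step $n$} is a prime factor $\sigma$ of $S_n$ in $R_n$, taken up to units and labelled by $n(\sigma)=n$. Its \emph{exit step} $e(\sigma)$ is the least $N>n$ with $\nu_\sigma\in\cV_N$, or $\infty$ if there is none. The numbers $\nu_\sigma(\rho)$, for later simple singularities $\rho$, record its pattern. The simple singularities still open at step $N$ form the finite set
\[
\Sigma_N=\{\sigma: 0\le n(\sigma)<N<e(\sigma)\}.
\]
If $\nu_\sigma\in\cV_0$, let $\tau_\sigma$ be a prime of $R_0$ with this valuation. Otherwise put $\tau_\sigma=1$. We write $\doteq$ for equality up to a unit of $\cO$.

\begin{theorem}\label{thmsuper}
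For any equation \eqref{three} and any $N\geq0$ the following hold.
\begin{enumerate}
\item[(a)] With $\Theta_N=\prod_{\sigma\in\Sigma_N}\tau_\sigma$, there is $\Theta_N^*\in R_N$ such that $R_0[1/\Theta_N]=R_N[1/\Theta_N^*]$. A point $x\in J_0$ is stably confined at step $N$ if and only if $\Theta_N(x)\neq0$.
\item[(b)] Each simple singularity $\rho$ at step $N$ factorises as $\rho\doteq\tau_\rho\prod_{\sigma\in\Sigma_N}\tau_\sigma^{\nu_\sigma(\rho)}$.
\item[(c)] Suppose that $S_0,\dots,S_{N-1}$ are non-zero series when the equation is iterated from $x\in J_0$. Then the weights $t_\rho=\ord\tau_\rho[x]$, for $0\le n(\rho)<N$, are non-negative integers. They are determined recursively by the orders observed along the iteration, through
\begin{equation}\label{super}
\ord\rho=t_\rho+\sum_{\sigma\in\Sigma_{n(\rho)}}\nu_\sigma(\rho)\,t_\sigma .
\end{equation}
The point $x$ is stably confined at step $N$ if and only if $t_\sigma=0$ for all $\sigma\in\Sigma_N$.
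\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{onestep}, a valuation in $\cV_n\setminus\cV_{n+1}$ belongs to a prime factor of $S_n$. Given $\nu\in\cV_0\setminus\cV_N$, apply this to the last $n<N$ with $\nu\in\cV_n$. We get $\nu=\nu_\sigma$ for some $\sigma\in\Sigma_N$. This $\sigma$ is unique, since $n(\sigma)$ must be that last index. Conversely, $\nu_\sigma\notin\cV_N$ for each $\sigma\in\Sigma_N$. The prime factors of $\Theta_N$ thus correspond exactly to $\cV_0\setminus\cV_N$.

(a) The same argument run backwards, with $S_n^*$, shows that $\cV_N\setminus\cV_0$ is finite. Let $\Theta_N^*$ be the product of the corresponding primes of $R_N$. By unique factorisation, both $R_0[1/\Theta_N]$ and $R_N[1/\Theta_N^*]$ equal
\[
\{f\in K:\nu(f)\geq0\text{ for all }\nu\in\cV_0\cap\cV_N\}.
\]
If $\Theta_N(x)\neq0$, then $\cO_x$ is a localisation of this ring, and so equals $\cO_y$ for $y=(u_{N-1}[x],u_N[x])$. The converse is Lemma \ref{lemlocal}(b).

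(b) Factorise $\rho$ over $R_0$, whose units are those of $\cO$. Since $\rho$ is a prime of $R_N$, a valuation in $\cV_0\cap\cV_N$ takes the value $1$ on $\rho$ if it is $\nu_\rho$, and $0$ otherwise. The other valuations in $\cV_0$ were listed above.

(c) Let $\mathfrak p$ be the kernel of $f\mapsto f[x]$ on $R_0$. Substitution extends to a differential homomorphism $(R_0)_{\mathfrak p}\to\C((\zeta))$, and the units of $(R_0)_{\mathfrak p}$ are the elements with non-zero image. By induction using \eqref{onestep}, this ring contains $R_n$ for $0\le n\le N$, each $u_n$ maps to the $n$th iterate, and $S_n$ is a unit for $n<N$. Hence each $\rho$ with $0\le n(\rho)<N$ is a unit, and no prime occurring in its factorisation lies in $\mathfrak p$. So $t_\rho$ is finite, and it is non-negative because $\tau_\rho[x]\in\cO$. Taking orders in (b) gives \eqref{super}. The last assertion is (a).
\end{proof}

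The force of (c) is that it involves only orders. If the weights computed from the first $N$ iterates vanish on $\Sigma_N$, then every cancellation needed to make $u_N$ holomorphic takes place automatically.

\subsection{Confinement of zeroes of every order}

For \eqref{eqHK} we have $S_n=-v_n^6$, so the only simple singularity at step $n$ is $v_n$. Let $x\in J_0$ have $\ord v_0=1$. The calculation \eqref{simple1}--\eqref{simple3} shows that $v_2,v_3\in\cO_x$ and that $v_2[x]$ has a simple zero. Its backward version shows that $R_0\subset\cO_y$ at the image $y\in J_3$. By Lemma \ref{lemlocal}, $\nu_{v_0}\in\cV_3$. This valuation takes the values $1,-2,1$ on $v_0,v_1,v_2$, so it lies in neither $\cV_1$ nor $\cV_2$.

The same holds at every step, so $e(v_n)=n+3$. Write $\tau_n,t_n$ for $\tau_{v_n},t_{v_n}$, and put $\tau_{-1}=\tau_{-2}=1$, $t_{-1}=t_{-2}=0$. Theorem \ref{thmsuper} gives
\begin{equation}\label{tau}
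v_n\doteq\frac{\tau_n\tau_{n-2}}{\tau_{n-1}^2},\qquad \ord v_n=t_n-2t_{n-1}+t_{n-2}\qquad(n\geq0),
\end{equation}
and a point is stably confined at step $N$ exactly when $t_{N-1}=t_{N-2}=0$.

\begin{proposition}\label{propstable}
For equation \eqref{eqHK}, every $x\in J_0$ with $\ord v_0=m$ is stably confined at step $2m+1$.
\end{proposition}

\begin{proof}
A comparison of leading coefficients, given in Lemma \ref{lemlead}, shows that $v_0,\dots,v_{2m}$ have the pattern $\cP_m$. With these orders the recurrence in \eqref{tau} has the solution
\[
t_{2k}=(k+1)(m-k),\qquad t_{2k-1}=k(m-k),\qquad 0\le k\le m .
\]
Indeed, the second differences of this sequence are $m$ at even indices and $-m-1$ at odd ones. In particular $t_{2m-1}=t_{2m}=0$.
\end{proof}

For $m=2$ the non-zero weights are $(2,1,2)$, and for $m=3$ they are $(3,2,4,2,3)$. In general, a block of size $m$ is a superposition of $1^2+2^2+\dots+m^2$ simple patterns.

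Since $v_n$ involves at most $n$ derivatives of the data, the $r$-jet of $(v_{2m},v_{2m+1})$ is a regular function of the $(r+2m+1)$-jet of $x$. By Theorem \ref{thmv}, for $r\geq m$ the image of $\{\ord v_0=m\}$ has codimension $m$. These singularities are therefore also confined in the sense of \cite[\S3.3]{S}.

Stable confinement is strictly stronger than a return to holomorphic data. For \eqref{eqM}, simple zeroes are stably confined at step $3$, with orders $1,-2L-2,1$ (Appendix \ref{appcounter}). For a zero of order $m\notin\{1,M\}$, formula \eqref{super} gives
\[
t_1=-(2m+2L)+(2L+2)m=2L(m-1)>0 .
\]
Such a zero is not stably confined at step $3$, although $(u_2,u_3)$ is holomorphic and determines the data. The next theorem shows that this never happens for the delay Painlev\'e equations.

\subsection{Spaces of initial conditions}

Fix one of the equations \eqref{equ}--\eqref{eqHK}. Let $\cX(z_0)$ be the set of its accessible solutions at $z_0$, and let $\cX_n$ consist of those whose $n$th pair $(u_{n-1},u_n)$ is holomorphic. A solution is determined by any one of its pairs, so $\cX_n$ is a subset of $J_n$. We give it the topology of convergence of each Taylor coefficient. The only holomorphic pairs missing from $\cX_n$ are those for which some iterate vanishes identically. By Appendix \ref{appreal} these form a countable union of sets of infinite codimension.

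\begin{theorem}\label{thmspace}
For each of the equations \eqref{equ}--\eqref{eqHK} the following hold.
\begin{enumerate}
\item[(a)] If a solution lies in $\cX_n\cap\cX_N$ with $n<N$, then its $n$th pair is stably confined at step $N$.
\item[(b)] The overlap $\cX_n\cap\cX_N$ is open in both charts. The change of chart is the restriction of an isomorphism between Zariski open subsets of $J_n$ and $J_N$ which commutes with $D$.
\item[(c)] The charts make $\cX(z_0)$ a Hausdorff space, and the iteration map lifts to an isomorphism $\cX(z_0)\to\cX(z_0+1)$.
\end{enumerate}
For \eqref{eqHK}, every point lies in $\cX_n$ for arbitrarily large positive and negative $n$.
\end{theorem}

\begin{proof}
We may take $n=0$. For \eqref{eqHK}, Theorem \ref{thmv} shows that $v_0,\dots,v_{N-1}$ make up a whole number of blocks. Part (a) follows by applying Proposition \ref{propstable} to each block. The final assertion also follows from Theorem \ref{thmv}. Part (a) for \eqref{equ} and \eqref{eqw} is deduced in Appendix \ref{appmiura}.

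By (a) and Theorem \ref{thmsuper}(a), the overlap is the subset of $\cX_0$ where $\Theta_N\neq0$, and the subset of $\cX_N$ where $\Theta_N^*\neq0$. For \eqref{eqw} we add the open condition that neither pair vanishes at $z_0$. The change of chart is given by the equality of differential rings $R_0[1/\Theta_N]=R_N[1/\Theta_N^*]$. This proves (b).

Suppose that $x\in\cX_0$ and $y\in\cX_N$ have no disjoint neighbourhoods. Then some sequence $x_i$ in the overlap converges to $x$ in the first chart and to $y$ in the second. Write $u_N=f/g$ in lowest terms over $R_0$. As in the proof of Theorem \ref{thmsuper}(c), we have $g[x]\neq0$. Passing to the limit in the identity of Taylor series $g[x_i]\,u_N[x_i]=f[x_i]$ shows that the $N$th term of $y$ is $f[x]/g[x]$, which is the $N$th term of $x$. The same applies to $u_{N-1}$, so $x=y$.

Finally, the iteration map is induced by the shift $(u_n)\mapsto(u_{n+1})$. This is the identity map from the chart $\cX_{n+1}$ at $z_0$ to the chart $\cX_n$ at $z_0+1$, so by (b) it is an isomorphism.
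\end{proof}

As with Okamoto's space, the points of $\cX(z_0)$ are local solutions, singular ones included, and $d/dz$ is regular in every chart. As with Sakai's surfaces, the iteration has no indeterminacy and contracts nothing.

\section{Conclusions}\label{sec4}

For the equations \eqref{equ}--\eqref{eqHK} we now know every accessible singularity pattern, together with a space of initial conditions on which the iteration is an isomorphism. The question about simple singularities in \cite{S} has an answer in two parts. For any three-point equation, the simple singularities supply the coefficients of the recurrence \eqref{super}, which decides stable confinement at all multiplicities. Whether the weights then vanish depends on the equation. They do for the delay Painlev\'e equations above, while Theorem \ref{thmcounter} shows that confinement can fail at any one prescribed multiplicity.

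We have not treated fixed singularities or solutions with no holomorphic pair. One may expect the latter to play the part of the inaccessible divisors in a completion of $\cX(z_0)$, and to carry the information needed for a classification like Sakai's. It would also be natural to apply Theorem \ref{thmsuper} to equations with several singular values, and to determine which three-point equations satisfy Theorem \ref{thmspace}(a).

\appendix
\section{Proofs of the results on singularity patterns}

\subsection{Proof of Theorem \ref{thmv}}

\begin{lemma}\label{lemlead}
If $(v_{-1},v_0)$ is a holomorphic pair for \eqref{eqHK} with $\ord v_0=m$, then $v_0,\dots,v_{2m}$ have the pattern $\cP_m$.
\end{lemma}

\begin{proof}
Assume $m\geq1$, the case $m=0$ being trivial. The numbers $\kappa_n=A(z_0+n)$ are non-zero and form an arithmetic progression. We claim that
\[
v_{2k}=\xi_k\zeta^m+O(\zeta^{m+1}),\qquad v_{2k-1}=\eta_k\zeta^{-m-1}+O(\zeta^{-m}),\qquad 0\le k\le m,
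\]
where $\xi_0\neq0$ and $\eta_0=0$. As long as the denominators are non-zero, \eqref{rec} preserves this form and gives
\[
\eta_{k+1}=\eta_k+\frac{m\kappa_{2k}}{\xi_k},\qquad \xi_{k+1}=\xi_k-\frac{(m+1)\kappa_{2k+1}}{\eta_{k+1}} .
\]
Any arithmetic progression satisfies
\[
-k\kappa_{m+k}+m\kappa_{2k}=(m-k)\kappa_k,\qquad (m-k)\kappa_k-(m+1)\kappa_{2k+1}=-(k+1)\kappa_{m+k+1}.
\]
By induction, therefore,
\[
\xi_k\eta_k=-k\kappa_{m+k},\qquad \xi_k\eta_{k+1}=(m-k)\kappa_k .
\]
For $k<m$ the second formula shows that $\eta_{k+1}\neq0$, and then the first shows that $\xi_{k+1}\neq0$. So the induction continues up to $k=m$.
\end{proof}

The lemma is the only result of this appendix used in Proposition \ref{propstable}, and that proposition shows that $v_{2m+1}$ is holomorphic. The backward version sends each holomorphic pair with $\ord v_{2m}=m$ to one with $\ord v_0=m$, and the two maps are mutually inverse.

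In an accessible solution we apply this repeatedly in both directions, starting from a holomorphic pair, and obtain a concatenation of blocks. Any two consecutive terms inside a block include a pole, while the end terms of a block are holomorphic. This identifies the holomorphic pairs. \qed

\subsection{Proofs of Theorems \ref{thmu} and \ref{thmw}, and of Theorem \ref{thmspace}(a)}\label{appmiura}

We use two known Miura transformations, see \cite{GRM} and \cite[Appendix A]{S}. Superscripts indicate the equation to which a ring belongs.

\emph{Equation \eqref{equ}.} Put $p=a/2$ and $q=-b$. With $u_n=v_{n-1}v_n$, equation \eqref{eqv} reads
\begin{equation}\label{miura}
u_{n+1}-u_n=p+q\,v_n'/v_n ,
\end{equation}
and the sum of two consecutive copies of \eqref{miura} is \eqref{equ}. Conversely, take a solution of \eqref{equ} with $(u_{-1},u_0)$ holomorphic. Solve \eqref{miura} at $n=-1$ for a Taylor series $v_{-1}$ with constant term $1$, and define the other $v_n$ by $v_{n-1}v_n=u_n$. Equation \eqref{equ} propagates \eqref{miura} to all $n$. We obtain an accessible solution of \eqref{eqv} in which $v_{-1}$ is a block of size zero. Theorem \ref{thmu} now follows from $\ord u_n=\ord v_{n-1}+\ord v_n$. We also see that $(u_{N-1},u_N)$ is holomorphic exactly when $v_{N-1}$ is a block of size zero.

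The substitution and its inverse show that
\begin{equation}\label{ringuv}
R_n^v[1/v_{n-1}]=R_n^u[v_{n-1}^{\pm1}],
\end{equation}
where $v_{n-1}$ is transcendental over $K^u$. Let $x$ and $y$ be holomorphic pairs of one solution at steps $0$ and $N$, and let $\tilde x$ and $\tilde y$ be the corresponding pairs for $v$. We know that $\cO_{\tilde x}=\cO_{\tilde y}$. An element of $K^u$ has the same reduced denominator in $R_n^u$ as in the ring \eqref{ringuv}. Hence
\[
\cO_x=\cO_{\tilde x}\cap K^u=\cO_{\tilde y}\cap K^u=\cO_y,
\]
which is Theorem \ref{thmspace}(a) for \eqref{equ}.

\emph{Equation \eqref{eqw}.} Here
\begin{equation}\label{miuraw}
u_n=w_{n+1}/w_{n-1}=\lambda(z+n)+\alpha\,w_n'/w_n
\end{equation}
solves \eqref{equ} with $a=2\lambda$ and $b=-\alpha$. Holomorphic pairs for $w$ give holomorphic pairs for $u$. Conversely, given a solution with $(u_{-1},u_0)$ holomorphic, solve the linear equations in \eqref{miuraw} for $w_{-1}$ and $w_0$ with non-zero constant terms. Define the other $w_n$ by $w_{n+1}=u_nw_{n-1}$. Equation \eqref{equ} then propagates \eqref{miuraw} to all $n$. Moreover
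\begin{equation}\label{ringuw}
R_n^w[1/(w_{n-1}w_n)]=R_n^u[w_{n-1}^{\pm1},w_n^{\pm1}],
\end{equation}
with $w_{n-1},w_n$ algebraically independent over $K^u$.

Lift $u$ to $v$ as above. From $w_{n+1}/w_{n-1}=v_{n-1}v_n$ we get, by induction from $n=-1$,
\[
\ord w_{n+1}-\ord w_n=\ord v_n .
\]
The partial sums of the orders in $\cP_m$ are $0,m,-1,m-1,-2,\dots,-m,0$. This proves Theorem \ref{thmw}.

Suppose that $(w_{N-1},w_N)$ is also holomorphic, and let $x,y,\tilde x$ be as before. By \eqref{tau} we have $v_0\cdots v_{N-1}\doteq\tau_{N-1}/\tau_{N-2}$. This is a unit of $\cO_{\tilde x}$, because $t_{N-1}=t_{N-2}=0$. So are $v_{-1}$ and $v_{N-1}$. For $k\in\{N-1,N\}$ we have
\[
w_k/w_0=v_0\cdots v_{k-1}\quad(k\text{ even}),\qquad w_k/w_{-1}=v_{-1}v_0\cdots v_{k-1}\quad(k\text{ odd}).
\]
These two ratios lie in $K^u$ and are units of $\cO_{\tilde x}$, so they are units of $\cO_x=\cO_y$. Hence
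\[
\cO_x[w_{-1}^{\pm1},w_0^{\pm1}]=\cO_y[w_{N-1}^{\pm1},w_N^{\pm1}].
\]
Localising at the given solution and using \eqref{ringuw} proves Theorem \ref{thmspace}(a) for \eqref{eqw}. \qed

\subsection{Proof of Theorem \ref{thmreal}}\label{appreal}

Consider \eqref{eqHK}, and let $c_j$ and $d_j$ be the coefficients of $\zeta^j$ in $v_0$ and $v_{-1}$. Induction on \eqref{rec} gives
\begin{equation}\label{top}
v_N=U_N\,D^Nv_0+V_N,\qquad U_N=\prod_{j=0}^{N-1}\frac{A_j}{v_j^2},
\end{equation}
where $U_N$ and $V_N$ involve only derivatives of $v_{-1},v_0$ of order less than $N$.

Suppose that the iterates $v_0,\dots,v_{N-1}$ of $x$ make up a whole number of blocks. Then $v_N\in\cO_x$ by Proposition \ref{propstable}. As $v_N$ is a polynomial in $D^Nv_0$, its reduced denominator does not involve that variable, and so $U_N,V_N\in\cO_x$. The orders in a block sum to zero, so $U_N(x)\neq0$. Differentiating \eqref{top} $i$ times shows that the coefficient of $\zeta^i$ in $v_N$ is
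\[
\frac{(N+i)!}{i!}\,U_N(x)\,c_{N+i}+\big(\text{a function of the $c_j,d_j$ with $j<N+i$, regular at $x$}\big).
\]
The next block therefore has size $m$ exactly when $c_N,\dots,c_{N+m-1}$ take prescribed values and $c_{N+m}$ avoids one value. Each of these values is a regular function of coefficients of lower index. Likewise, $v_N$ vanishes identically exactly when all the $c_{N+i}$ take their prescribed values.

The following block starts at $N+2m+1$, so successive blocks impose conditions on disjoint sets of coefficients. By induction on $k$, the jets with first blocks of sizes $m_1,\dots,m_k$ form a locally closed subvariety isomorphic to the product of $(\C^*)^k$ with an affine space. Its codimension is $m_1+\dots+m_k$, and the $d_j$ are among its free coordinates.

The backward blocks impose conditions of the same kind with $c$ and $d$ exchanged. Each condition on $c_j$ or $d_j$ involves, apart from that coefficient, only coefficients of index less than $j$. We may thus choose $(c_j,d_j)$ for $j=0,1,2,\dots$ in turn and realise any two-sided sequence of blocks.

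By \eqref{ringuv}, the holomorphic pairs for \eqref{equ} are identified with those for \eqref{eqv} having $d_0=1$. By \eqref{ringuw}, those for \eqref{eqw} form the product of this space with $(\C^*)^2$. Both assertions therefore carry over, with the block at $v_{-1}$ taken to have size zero. \qed

\subsection{Proof of Corollary \ref{cortest}}

Take $z_0$ outside a countable set, so that the hypothesis holds, the coefficients are holomorphic on $z_0+\Z$, and $A$ does not vanish there. Then $v_1$ has a double pole and $v_2=E(z_0+1)+O(\zeta)$. If $E(z_0+1)\neq0$, then $v_3$ has a double pole. Hence $E\equiv0$. The first equality in \eqref{simple2} now holds, and
\[
v_3=v_{-1}+(C_0-D)(h_0+h_2)+(C_2-C_0)h_2 .
\]
Here $h_2$ has a pole. If $v_3$ is holomorphic, this pole must be simple and its residue must cancel that of $h_0$. By \eqref{simple2} this says that $A_0-2A_1+A_2$ vanishes at $z_0$. The last term then forces $C_2-C_0$ to vanish at $z_0$. Both conditions hold for uncountably many $z_0$, and so hold identically. \qed

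\subsection{Proof of Theorem \ref{thmcounter}}\label{appcounter}

Put $W[u]=Muu''-(M-1)u'^2$ and $F[u]=W[u]^L/u^{2L+2}$. Then $F[-u]=F[u]$, and the equation gives
\begin{equation}\label{twostep}
u_{n+1}=-u_{n-1}+F[u_n],\qquad u_{n+2}=u_{n-2}+F[u_{n+1}]-F[u_{n-1}].
\end{equation}
If $u=c\zeta^s+\cdots$ with $c\neq0$, then $W[u]=s(s-M)c^2\zeta^{2s-2}+\cdots$. For $s\notin\{0,M\}$ and $j\geq1$ it follows that
\begin{equation}\label{Ford}
\ord F[u]=-2s-2L,\qquad F\big[\pm u(1+O(\zeta^j))\big]=F[u]\,(1+O(\zeta^j)).
\end{equation}

(a) By \eqref{Ford}, $u_1$ has order $-2m-2L$ and $F[u_1]$ has order $4m+2L$. So $u_2=-u_0(1+O(\zeta^{3m+2L}))$ and $F[u_2]-F[u_0]=O(\zeta^m)$. By \eqref{twostep}, $u_3=u_{-1}+O(\zeta^m)$. The equation is unchanged under $n\mapsto-n$, which gives the inverse map.

For $m=1$ the element $W[u_0]$ is a unit of $\cO_x$, and the same estimates hold in $\cO_x$. Namely, $u_0^{2L+2}u_1$ is a unit, $F[u_1]=O(u_0^{2L+4})$, $u_2=-u_0+O(u_0^{2L+4})$ and $u_3=u_{-1}+O(u_0)$. Lemma \ref{lemlocal}(a) shows that simple zeroes are stably confined at step $3$.

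(b) If $u=c\zeta^M+\cdots$ and $\epsilon=d\zeta^j+\cdots$ with $j>M$, then
\begin{equation}\label{lin}
W[u+\epsilon]-W[u]=M(j-M)(j-M+1)\,cd\,\zeta^{M+j-2}+\cdots .
\end{equation}
Since $W[c\zeta^M]=0$, the case $j=M+1$ shows that $\ord W[u_0]=2M-1$. Thus $F[u_0]$ and $u_1$ have order $-L-2M=2-5M$, and by \eqref{Ford} the order of $F[u_1]$ is exactly $4M$.

Now $-u_2=u_0-F[u_1]$. By \eqref{lin} with $j=4M$, the series $W[u_2]/W[u_0]-1$ has order exactly $3M-1$, whereas $u_2^2/u_0^2-1$ has order $3M$. So $F[u_2]-F[u_0]$ has order exactly $1-2M$. By \eqref{twostep} and \eqref{Ford},
\[
u_3=\beta\zeta^{1-2M}+\cdots,\qquad F[u_3]=\gamma\zeta^{2-2M}+\cdots,\qquad u_4=\gamma\zeta^{2-2M}+\cdots,
\]
where $\beta\gamma\neq0$ and $\gamma$ depends only on $\beta$ and $M$.

We claim that $u_{4k-1}=\beta\zeta^{1-2M}+\cdots$ and $u_{4k}=k\gamma\zeta^{2-2M}+\cdots$ for all $k\geq1$. Suppose this holds for some $k$. Then $F[u_{4k}]$ and $u_{4k+1}$ have order $-2M$, and $F[u_{4k+1}]$ has order $4-2M$. Hence $u_{4k+2}=-u_{4k}(1+O(\zeta^2))$. By \eqref{twostep} and \eqref{Ford},
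\[
u_{4k+3}=u_{4k-1}+O(\zeta^{2-2M}),\qquad u_{4k+4}=-u_{4k+2}+F[u_{4k+3}]=(k+1)\gamma\zeta^{2-2M}+\cdots .
\]
This completes the induction and gives the stated pattern. \qed

\end{document}
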